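\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{prin}{The Brauer--Manin principle}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\newcommand{\E}{\mathbf E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bZ}{\overline{\mathcal Z}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
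\newcommand{\Zt}{\widehat{\mathbb Z}'(1)}

\begin{document}
\title[Embedding problems with arbitrary kernel]{The Brauer--Manin obstruction for embedding problems with arbitrary kernel over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
P\'al and Schlank proved that the Brauer--Manin obstruction is the only obstruction to solving an embedding problem over a global field, provided that the kernel is abelian and has order prime to the characteristic. Over function fields we remove both conditions on the kernel, at the price of a large field of constants. An unobstructed embedding problem is solvable, with prescribed local behaviour, over every constant field extension of large enough degree. If the order of the group and the genus are bounded, then with finitely many exceptions it is solvable over the ground field itself. The main step is a connectedness theorem for spaces of solutions which allows wild ramification.
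\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field with separable closure $\overline F$ and absolute Galois group $\Gamma$. We consider embedding problems $\E$ of the form
$$\CD @.\Gamma\\ @.@VV\psi V\\ G_1@>\phi>>G_2\endCD$$
in which $\phi$ is a surjection of finite groups and $\psi$ is continuous. We write $K$ for the kernel of $\phi$. A solution is a continuous lift of $\psi$ to $G_1$, and $\Sol(\E)$ is the set of solutions up to conjugation by $K$. When $F$ is the function field of a curve, we call a solution \emph{full} if the image of the geometric Galois group contains $K$. A full solution is surjective whenever $\psi$ is.

Suppose that $F$ is a global field. An ad\`elic solution is a family $(h_v)$ of solutions over the completions $F_v$, almost all of them unramified. P\'al and Schlank \cite{PS} pair it with a class $\beta\in H^2(G_1\times_{G_2}\Gamma,\overline F^*)$ by forming $\sum_v\inv_v(h_v^*\beta)$. The set $\Sol^{\Br}_{\A}(\E)$ consists of the ad\`elic solutions which are orthogonal to every $\beta$. It contains the image of $\Sol(\E)$, and the question is whether the following converse holds.

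\begin{prin} If $\Sol^{\Br}_{\A}(\E)$ is non-empty, then $\E$ has a solution.
\end{prin}

Theorem 1.1 of \cite{PS} establishes this when $K$ is abelian and $\mathrm{char}(F)$ does not divide $|K|$. Theorem 1.2 there shows that in this case every element of $\Sol^{\Br}_{\A}(\E)$ comes from a global solution. Over number fields the principle, together with approximation at finitely many places, was extended to supersolvable kernels by Harpaz and Wittenberg \cite{HW} and to all solvable kernels by Demeio \cite{De}. Only special non-solvable kernels have been treated; see \cite{BN}. Over function fields with many constants two general tools are available. Patching solves split embedding problems \cite{Po}. Hurwitz spaces give precise information on Galois groups of order prime to the characteristic \cite{EVW,LL,Wo}. We know of no earlier local-global principle over function fields in which neither the kernel nor $\psi$ is restricted. Our first result is of this kind.

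\begin{thm}\label{1.1} For every $N$ there is a $q_0(N)$ with the following property. Let $F$ be a global function field, of any characteristic, with at least $q_0(N)$ constants. Let $\E$ be an embedding problem over $F$ such that $|G_1|\leq N$ and the field cut out by $\psi$ has genus at most $N$. Then
$$\E\textrm{ has a full solution}\ \Leftrightarrow\ \Sol(\E)\neq\emptyset\ \Leftrightarrow\ \Sol^{\Br}_{\A}(\E)\neq\emptyset.$$
\end{thm}

So for each $N$ the Brauer--Manin principle has at most finitely many exceptions. The second result applies to every global function field and includes approximation.

\begin{thm}\label{1.2} Let $\E$ be any embedding problem over a global function field $F$ with constant field $\mathbb F_q$. Let $(h_v)\in\Sol^{\Br}_{\A}(\E)$ and let $S$ be a finite set of places. Then for every sufficiently large $d$ there is a full solution of $\E$ over $F\mathbb F_{q^d}$ which is conjugate to the restriction of $h_v$ at every place above every $v\in S$.
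\end{thm}

In particular the degrees of the extensions over which an unobstructed problem is solvable have no common factor. Over number fields this consequence is due to Harpaz and Wittenberg \cite{HW}.

Both theorems follow from an exact criterion, which also applies to some infinite constant fields. Recall that a field is PAC if every geometrically integral variety over it has a rational point.

\begin{defn}\label{1.3} Let $k$ be either a finite field, or a perfect PAC field whose absolute Galois group is procyclic. Infinite algebraic extensions of finite fields and pseudo-finite fields are of the second type \cite{FJ}. Let $\sigma$ be a topological generator of $\mathrm{Gal}(\overline k|k)$, which we take to be the Frobenius when $k$ is finite. Let $p$ be the characteristic exponent of $k$. A \emph{$p'$-group} is a group of order prime to $p$. If $p=1$ then this is no condition, and $p$-groups are trivial.

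Let $F$ be the function field of a smooth, projective, geometrically connected curve $C$ over $k$. Let $S$ be a non-empty finite set of closed points outside which $\psi$ is unramified. Put $U=C-S$ and $\Pi=G_1\times_{G_2}\pi_1(U)$. For a finite group $H$ put $H(-1)=\Hom(\Zt,H)$, where $\Zt=\varprojlim\mu_n$. Here and below $n$ is prime to $p$.

A class $\beta\in H^2(\Pi,\mu_n)$ is represented by an extension $\widetilde\Pi$ of $\Pi$ by $\mu_n$. Let $\widetilde K$ be the preimage of $K$. The group $\widetilde\Pi$ acts on $\widetilde K(-1)$ and on $K(-1)$ through conjugation and the cyclotomic character. We say that $\beta$ is \emph{marked} if the map $\widetilde K(-1)\to K(-1)$ has an equivariant section which sends $1$ to $1$. For a closed point $v$ let
$$\inv_v:H^2(F_v,\mu_n)\cong H^1(k(v),\Z/n)\longrightarrow\Z/n$$
be evaluation of the residue at $\sigma^{\deg v}$. For finite $k$ this is the usual invariant.
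\end{defn}

\begin{thm}\label{1.4} In this situation let $a_v$ be a solution of $\E$ over $F_v$ for each $v\in S$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $\sum_{v\in S}\inv_v(a_v^*\beta)=0$ for every marked class $\beta$;
\item[$(ii)$] for some regular extension $k'$ of $k$ there is a full solution over $k'F$ which is conjugate to $a_v$ at each $v\in S$.
\end{enumerate}
If $k$ is PAC, then one may take $k'=k$.
\end{thm}

The statement one would like to have is Theorem \ref{1.2} with $d=1$, and we do not prove it. It would realise every finite group as a Galois group over $\mathbb F_q(t)$ for every $q$. We give no explicit value for $q_0(N)$, and the method says nothing about number fields.

To prove Theorem \ref{1.4} we find a component of a smooth space of solutions which is fixed by $\sigma$. When $p$ divides $|K|$ these components cannot be read off from characteristic zero, and we do not try to classify them. We start instead with a subgroup of $\Pi$ which maps onto $\pi_1(U)$ and has nilpotent kernel of order prime to $p$. This smaller problem need not be locally solvable, but its geometric solutions are all connected to each other after adding branch points. We then move the local conditions to the $a_v$ along a chain of local subgroups. The outcome is a component which $\sigma$ fixes up to adding branch points (Theorem \ref{5.2}). The remaining discrepancy is measured exactly by the marked classes.

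Several ingredients come from earlier work. Proposition \ref{2.3} is a form of Harbater's patching \cite{Hb}. Attaching teeth in order to make a component Galois invariant is an idea of Koll\'ar \cite{Ko}; for Hurwitz spaces it goes back to Conway--Parker and Fried--V\"olklein \cite{FV}. Roth and Starr \cite{RS} used rational curves over a completion to change the local behaviour of a section, as we do in Lemma \ref{5.5}. The degree in section 6 is a version of the lifting invariant of Ellenberg, Venkatesh and Westerland (see \cite{Wo}). Marked central extensions were related to Brauer groups by Loughran and Santens \cite{LS}.

\begin{cont} Section 2 constructs the spaces of solutions, and section 3 the gluing operations on their components. Section 4 treats solvable kernels of order prime to $p$. The connectedness theorem for arbitrary kernels occupies section 5. In section 6 we compute the obstruction to an invariant component, and in section 7 we deduce the three theorems above.
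\end{cont}

\section{Spaces of solutions}

\begin{notn}\label{2.1} Let $V$ be a connected noetherian scheme. A surjection $G_1\to G_2$ of finite groups and a $G_2$-torsor on $V$ define a gerbe $\cG$. Its objects over a $V$-scheme are the lifts of the torsor to $G_1$, and we call them \emph{solutions}. Giving such a gerbe amounts to giving an extension of $\pi_1(V)$ by a finite group $K$, its \emph{kernel}. Morphisms of gerbes correspond to homomorphisms over $\pi_1(V)$, up to conjugation by the kernel. Over a strictly henselian base the gerbe is trivial, so a solution on a connected open subset of such a base is a homomorphism from its fundamental group to $K$. We call the image the \emph{local monodromy}.

In sections 2--4 the letter $\Omega$ denotes an algebraically closed field of characteristic exponent $p$. We fix a smooth, projective, connected curve $C$ over $\Omega$, a non-empty finite subset $S$, and a gerbe $\cG$ on $U=C-S$. A \emph{germ} at $x\in C$ is a solution over the fraction field of the henselian local ring at $x$.
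\end{notn}

\begin{defn}\label{2.2} Let $T$ be a regular noetherian scheme and let $f:X\to T$ be a smooth proper curve with geometrically connected fibres. Let $Z=Z_0\sqcup Z_1\sqcup Z_2\subset X$ be closed and finite over $T$, with $Z_0\to T$ surjective, and let $j$ be the inclusion of $X-Z$. Let $\cG$ be a gerbe on $X-Z_0$. A \emph{boundary condition} consists of the following.
\begin{enumerate}
\item[$(a)$] A section of $(j_*\cG)|_{Z_0}$, called the \emph{model}. For example a solution on the complement of $Z$ in an \'etale neighbourhood of $Z_0$ gives a model.
\item[$(b)$] The set $Z_1$ is empty, unless $X=C\times T$ and $\cG$ comes from $U$. In that case $Z_1=S'\times T$, and an isomorphism class of germs is prescribed at each point of $S'$.
\item[$(c)$] The set $Z_2$ is \'etale over $T$.
\end{enumerate}
A solution \emph{with this boundary condition} is a solution on $X-Z$, together with an isomorphism to the model along $Z_0$, called the \emph{frame}, subject to two requirements. On the punctured strict henselisation at a point of $Z_1$ it must be isomorphic to the pull-back of the prescribed germ. At a point of $Z_2$ its local monodromy must be a $p'$-group. We only use bases on which all integers prime to $p$ are invertible.
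\end{defn}

Note that branch points are allowed to collide inside $Z_0$, and that the model may be wildly ramified.

\begin{prop}\label{2.3} There is an algebraic space $\cH$, \'etale over $T$, such that for every regular noetherian $T$-scheme $T'$ the set $\cH(T')$ is the set of isomorphism classes of solutions with the pulled back boundary condition.
\end{prop}

\begin{proof} Solutions with the boundary condition, taken over variable \'etale $X$-schemes, form a stack $\mathcal F$ on $X$. We compute its geometric stalks. Outside $Z$ the stalk is the classifying groupoid of $K$. Along $Z_0$ it is trivial, because of the frame. Along $Z_1$ it is the classifying groupoid of the automorphism group of the prescribed germ. Indeed the punctured strict henselisation is connected, and by restricting to the fibre we see that the pull-back of the germ has the same monodromy as the germ. Along $Z_2$ the stalk is the quotient groupoid of $K(-1)$ by conjugation, by Abhyankar's lemma.

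It follows that $\mathcal F$ is ind-finite and that its formation commutes with base change to $T'$. The direct image of an ind-finite stack under a proper map commutes with every base change (\cite{Gi}, VII.2.2.11), so the same holds for $f_*\mathcal F$. The objects of $f_*\mathcal F$ have no non-trivial automorphisms, since every geometric fibre of $X-Z$ is connected and every fibre of $X$ meets $Z_0$. Hence $f_*\mathcal F$ is a sheaf of sets, and we let $\cH$ be its espace \'etal\'e.
\end{proof}

\begin{defn}\label{2.4} Fix germs $b=(b_x)_{x\in S}$, and a finite set $S'\subset U$ with an isomorphism class of germs at each of its points. An \emph{admissible solution} is a solution over $\Omega(C)$, with an isomorphism to $b_x$ at each $x\in S$, which has the prescribed germs at $S'$ and is tame everywhere else.

Let $\cH_m$ be the space given by Proposition \ref{2.3} over the configuration space $T=\Conf_m(U-S')$, with $Z_0=S\times T$, the constant model $b$, and $Z_2$ the universal divisor. It is smooth over $\Omega$. An admissible solution $s$ with exactly $m$ branch points in $U-S'$ is a point of $\cH_m$, and its \emph{class} $[s]$ is the connected component of this point. We write $\cZ(b)$ for the set of classes. It does not change when $\Omega$ is enlarged.

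Tame inertia is locally constant along $Z_2$. So on any connected component of $\cH_m$ we may forget the unramified points of $Z_2$, and the component determines a class.
\end{defn}

\begin{lemma}\label{2.5} Let $\widetilde\cG\to\cG$ be a morphism of gerbes on $U$, with compatible data at $S$ and $S'$. If an admissible solution $s$ has an admissible lift $\widetilde s$, then all solutions in an open neighbourhood of $s$ have a lift in $[\widetilde s]$.
\end{lemma}

\begin{proof} The induced map between the spaces $\cH_m$ is \'etale, since both are \'etale over $\Conf_m$. Forgetting unramified points is a smooth map, because it is smooth on configuration spaces. So the composition is open.
\end{proof}

\begin{defn}\label{2.6} Let $T$ be smooth over $\Omega$, with a boundary condition on $C\times T$ and the associated space $\cH$. Suppose that over a dense open subset $T^\circ$ the solutions form a family of admissible solutions, so that $\cH|_{T^\circ}$ maps to some $\cH_m$. As $\cH$ is smooth, its connected components are irreducible, and they stay connected over $T^\circ$. So every point of $\cH$ determines a class, namely that of the points over $T^\circ$ in its component. We call it the \emph{nearby class}. It is locally constant on $\cH$. It is unchanged by a base change $T'\to T$, if $T'$ is smooth and the preimage of $T^\circ$ is dense. For this reason it is enough to define boundary conditions \'etale locally on $T$.
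\end{defn}

\section{Bubbles and teeth}

\begin{defn}\label{3.1} A \emph{Kummer gerbe} $\cT$ is the gerbe on $\mathbb G_m$ of lifts of the torsor $t^{1/e_0}$ along a surjection $Q\to\mu_{e_0}$, where $Q$ is a $p'$-group. Solutions of $\cT$ on $\mathbb G_m$ are the same as germs at $0$, or germs at $\infty$, and we do not distinguish them. Let $e$ be a multiple of $|Q|$ prime to $p$. The substitution $t^{1/e}\mapsto t^{1/e}/\lambda$ identifies $\cT$ and its germs with their pull-backs under $t\mapsto t/\lambda^e$.

A \emph{bubble from $b$ to $b'$} is an admissible solution of $\cT$ on $\mathbb P^1$, framed by $b$ at $\infty$ and by $b'$ at $0$. If $e_0=1$ then $\cT$ extends to $\A^1$, and a \emph{disc with boundary $b$} is an admissible solution which is framed only at $\infty$, by $b$. A \emph{tooth} is a disc whose boundary is the trivial torsor. In all three cases $S'$ is empty.
\end{defn}

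\begin{defn}\label{3.2} Let $s$ be an admissible solution of $\cG$, let $x\in C-S'$, and let $t$ be a local parameter at $x$. Let $\iota:\cT\to\cG$ be a morphism from a Kummer gerbe, defined on a punctured \'etale neighbourhood of $x$. If $x\in S$ we assume that $b_x=\iota b$, and we let $y$ be a bubble from $b$ to $b'$. If $x\notin S$ we assume that $e_0=1$, that $\iota$ extends over $x$, and that the germ of $s$ is identified with $\iota b$; we let $y$ be a disc with boundary $b$. We refer to $x$, $t$, $\iota$ and this identification as the \emph{attaching data}.

Let $y^\lambda$ be the pull-back of $y$ under $t\mapsto t/\lambda^e$. This map sends the locus $\lambda=0$, $t\neq0$ to $\infty$. Hence the frame at $\infty$ extends $y^\lambda$ across this locus, with value $b$. As $\lambda$ tends to $0$, all finite branch points of $y^\lambda$ tend to $t=0$. The same construction applies to any family $y$ which is framed at $\infty$, even if its finite branch points collide.

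Over an \'etale neighbourhood of $\lambda=0$ consider the boundary condition whose model is $\iota y^\lambda$ near $x$, and is the constant germ of $s$ at the other branch points and the other points of $S\cup S'$. Then $s$ is a point of $\cH$ over $\lambda=0$. We denote its nearby class by $s\#y$. If $x\in S$, this class is framed at $x$ by $\iota b'$, by means of the frame of $y$ at $0$. Replacing $e$ by a multiple only reparametrises the family. If $y$ is the solution $b$ itself, then $s\#y=[s]$.
\end{defn}

\begin{lemma}\label{3.3} The following hold:
\begin{enumerate}
\item[$(i)$] the class $s\#y$ is constant when $s$, $y$ and the attaching data vary in a smooth connected family of admissible objects; in particular for $x\in S$ it depends only on $[s]$ and $[y]$;
\item[$(ii)$] gluing operations at different points commute;
\item[$(iii)$] $s\#(y\#y')=(s\#y)\#y'$, where $y'$ is a tooth, or a bubble glued at $0$.
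\end{enumerate}
In $(ii)$ and $(iii)$ the attaching data of the second operation are carried along the first deformation.
\end{lemma}

\begin{proof} For $(i)$ perform the construction over the product of the parameter space and the $\lambda$-line, and use that the nearby class is locally constant.

For $(ii)$ use independent parameters $\lambda,\lambda'$ at the two points. Let $\cH'$ be a connected \'etale neighbourhood of $s$ in the resulting smooth surface. A general point of the curve $\lambda'=0$ through $s$ is a solution $s_1$ of class $s\#y$. The curve through $s_1$ on which $\lambda$ is constant is the family which defines $s_1\#y'$. So $(s\#y)\#y'$ is the nearby class of $\cH'$, and this description is symmetric.

For $(iii)$ apply Definition \ref{3.2} to the family, with parameter $\lambda'$, which defines $y\#y'$. We again get a smooth surface $\cH'$. At a general point of the curve $\lambda=0$ its nearby class is $s\#(y\#y')$. A general point of the curve $\lambda'=0$ is a solution $s_1$ of class $s\#y$. On the curve through $s_1$ on which $\lambda$ is constant, the model is the contraction of $y'$, in a rescaled coordinate, at one point, and it is constant at the other points. So the nearby class is also $s_1\#y'$.
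\end{proof}

\begin{defn}\label{3.4} Let $\approx$ be the equivalence relation on $\cZ(b)$ generated by $[s]\approx s\#\tau$, where $\tau$ is any tooth, attached in any way. We write $\bZ(b)$ for the quotient. Recall that the group of a tooth is a $p'$-group. Morphisms of gerbes respect gluing and $\approx$. By Lemma \ref{3.3}$(ii)$ gluing a bubble is well defined on $\bZ(b)$.
\end{defn}

\begin{lemma}\label{3.5} Let $\cT$ be a Kummer gerbe.
\begin{enumerate}
\item[$(i)$] Fix a generator of $\Zt$. Then classes of teeth with group $Q$ correspond to braid orbits of tuples of non-trivial elements of $Q$ with product $1$. The concatenation of two tuples is obtained by gluing one tooth to the other.
\item[$(ii)$] For all $b,b'$ there is a bubble from $b$ to $b'$, and any two such bubbles are equivalent. Any two discs with the same boundary are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof} If $p>1$, then $\cT$ and its germs lift to the Witt vectors of $\Omega$. As $Q$ is a $p'$-group, the spaces $\cH_m$ are finite \'etale over the configuration spaces, and their special and geometric generic fibres have the same connected components. This is the usual consequence of tame specialisation (\cite{SGA1}, XIII; compare \cite{EVW}, \S7). Gluing can be carried out over the Witt vectors by Proposition \ref{2.3}. So we may assume that $\Omega=\mathbb C$. Gluing then replaces the cover of a small disc by a shrunken copy of the second cover, and $(i)$ is the classical description of Hurwitz spaces.

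Two discs with the same boundary are given by tuples $\mathbf g$ and $\mathbf h$ with the same product. Let $\mathbf h^{-1}$ be the reversed tuple of inverses. The tuples $\mathbf h^{-1}\mathbf h$ and $\mathbf g\mathbf h^{-1}$ are teeth, and $\mathbf g(\mathbf h^{-1}\mathbf h)=(\mathbf g\mathbf h^{-1})\mathbf h$. So the discs are equivalent.

For bubbles choose an arc from $\infty$ to $0$ which avoids the branch points. Parallel transport along the arc compares the two frames, and its possible values form a torsor under the kernel of $\cT$. We can change the value arbitrarily, by attaching a tooth $(g,g^{-1})$ next to the arc and moving one of its branch points across. So we may assume that two given bubbles agree near the arc and near both ends. The complement of this region is a disc, and the previous argument applies to it. For existence, choose any value of the transport and fill in the disc using at most one branch point.
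\end{proof}

\begin{cor}\label{3.6} Up to equivalence, $s\#y$ depends on a bubble $y$ only through its ends $b$ and $b'$. If $y$ is a disc, then $s\#y\approx[s]$.
\end{cor}

\begin{proof} By Lemma \ref{3.3} the relation $[y]\approx[y']$ implies $s\#y\approx s\#y'$. Now apply Lemma \ref{3.5}$(ii)$, taking $y'=b$ in the case of a disc.
\end{proof}

\begin{prop}\label{3.7} Assume that $K$ is a $p'$-group and that $S'$ is empty. Let $D$ be a smooth connected curve. Let $Z\subset U\times D$ be closed and finite over $D$, and let $\xi$ be a solution on $(U\times D)-Z$, framed by $b$ along $S\times D$. Then all fibres of $\xi$ are equivalent.
\end{prop}

\begin{proof} We compare the fibre $s$ over a point $d_0$ with the geometric generic fibre. After a finite base change and shrinking, $Z$ is a union of sections which are disjoint away from $d_0$. Let $x_1,\dots,x_r$ be the points of $Z$ over $d_0$. Over $D^r$ consider the boundary condition whose model near $x_i$ is $\xi$, with the $i$-th coordinate as parameter. The nearby class of $s$ is the class of the generic fibre of $\xi$, as we see on the diagonal. We may also compute it by moving the coordinates away from $d_0$ one at a time, as in Lemma \ref{3.3}$(ii)$. So it suffices to treat a model which varies near a single point $x$ and is constant elsewhere.

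Trivialise $\cG$ near $x$ and choose a local parameter $t$. The germ $c$ of $s$ at $x$ extends to a $K$-torsor on $\mathbb G_m$. By Proposition \ref{2.3}, after replacing $D$ by an \'etale neighbourhood of $d_0$, this torsor deforms to a family $y$ on $\mathbb P^1\times D$ which has the given model near $0$ and is framed by $c$ at $\infty$. The model $y^\lambda$, with parameters in $D\times\A^1$, is the constant germ $c$ over the connected set $(D\times0)\cup(d_0\times\A^1)$. So $s$ defines a section of $\cH$ over this set, and the nearby class is constant along it. At $(d_0,1)$ it is the class which we want to compute. At a general point $(d,0)$ it is $s\#y_d$, and this is equivalent to $[s]$ by Corollary \ref{3.6}.
\end{proof}

\section{Solvable kernels of order prime to the characteristic}

\begin{prop}\label{4.1} Assume that $K$ is a solvable $p'$-group and that $S'$ is empty. Then $\bZ(b)$ has exactly one element, for every $b$.
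\end{prop}

The gerbe is allowed to be wildly ramified at $S$.

\begin{proof} We use induction on $|K|$, the case $K=1$ being trivial. Let $M\leq K$ be a minimal non-trivial subgroup which is normal in $G_1$. It is an elementary abelian $\ell$-group with $\ell\neq p$. Let $\overline\cG$ be the quotient gerbe and let $\overline s$ be an admissible solution of it, framed by the image of $b$.

We first show that $\overline s$ has admissible lifts and that they are all equivalent. Let $V\subset C$ be an affine open set containing $S$ such that $\overline s$ is unramified on $V-S$, and let $j:V-S\to V$ be the inclusion. Through $\overline s$ the group $M$ becomes a local system on $V-S$. The obstruction to a framed lift over $V$ lies in $H^2(V,j_!M)$. This group is zero, because $V$ is an affine curve over $\Omega$.

After shrinking $V$, two framed lifts $s_0$ and $s_1$ differ by a class $\delta\in H^1(V,j_!M)$. Let $\pi:V'\to V$ be a finite cover by a smooth curve, \'etale over $V-S$, on which $M$ becomes isomorphic to $\mu_\ell^r$. The trace map $\pi_*j_!\mu_\ell^r\to j_!M$ is surjective. It is therefore surjective on $H^1$, again because $H^2$ vanishes. After shrinking $V$ further, $\delta$ is the trace of the Kummer classes of units $f_1,\dots,f_r$ on $V'$ which take the value $1$ on $\pi^{-1}(S)$. The functions $1+u(f_i-1)$ also take the value $1$ there, for every $u\in\A^1$. So their zeros avoid $S$ and contain no fibre over the $u$-line. Twisting $s_0$ by the trace of their Kummer classes gives a family as in Proposition \ref{3.7}, with fibres $s_0$ and $s_1$ at $u=0$ and $u=1$. Hence $[s_0]\approx[s_1]$.

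Let $\Lambda(\overline s)\in\bZ(b)$ be the common equivalence class of the lifts. By Lemma \ref{2.5} it is locally constant in $\overline s$, so it depends only on $[\overline s]$. Every tooth $\overline\tau$ with group $K/M$ lifts to a tooth $\tau$ with group $K$: lift the tuple, and append an element of $M$. We can choose a lift $s$ of $\overline s$ which is unramified at the attaching point, and then $s\#\tau$ maps to $\overline s\#\overline\tau$. So $\Lambda$ is constant on equivalence classes, and by induction it is constant.
\end{proof}

\section{A connectedness theorem for arbitrary kernels}

\begin{notn}\label{5.1} We return to the setting of Definition \ref{1.3}, and let $\cG$ be the gerbe on $U$ defined by $\E$. In this section $F_v$ stands for the henselisation of $F$ at $v$, which has the same Galois group $\Gamma_v$ as the completion. Let $W_v\leq\Gamma_v$ be the wild inertia group.

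A \emph{configuration} consists of an algebraically closed field $\Omega\supseteq\overline k$, an extension of $\sigma$ to an automorphism of $\Omega$ such that $\Omega$ is algebraic over $\Omega^\sigma$, and a $\sigma$-stable finite set $S'\subset U(\Omega)$ with a $\sigma$-stable family of isomorphism classes of germs. We apply sections 2--4 to $C_\Omega$, with frames at all points above $S$. Then $\sigma$ maps $\cZ(b)$ to $\cZ(\sigma b)$, compatibly with gluing. Local solutions $(a_v)_{v\in S}$ give germs $a$ with $\sigma a=a$.
\end{notn}

\begin{thm}\label{5.2} For arbitrary local solutions $(a_v)_{v\in S}$ there are a configuration and a class $z\in\cZ(a)$ such that $\sigma z\approx z$.
\end{thm}

No Brauer--Manin condition is needed here. The proof takes up the rest of the section.

\begin{defn}\label{5.3} A \emph{tame gerbe} over $F_v$ is a gerbe given by an extension of $\Gamma_v/W_v$ by a finite $p'$-group. A \emph{chart} at $v$ is a morphism $\iota:\cT\to\cG$ over $F_v$, where $\cT$ is tame. A morphism of charts is a morphism of tame gerbes which commutes with the maps to $\cG$ up to isomorphism. Two charts $\iota_0,\iota_1$ with the same source are \emph{homotopic} if they are the restrictions to $u=0$ and $u=1$ of a morphism $\iota_u:\cT\times\A^1\to\cG$ over $F_v$. Two charts are \emph{linked} if they are joined by a chain of homotopies and of morphisms in either direction.

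Fix a uniformiser $t\in F$ at $v$. It identifies $\Gamma_v/W_v$ with the tame fundamental group of $\mathbb G_m$ over $k(v)$. So a tame gerbe gives a Kummer gerbe at every point of $C_\Omega$ above $v$.
\end{defn}

\begin{defn}\label{5.4} Let $\iota$ be a family of charts, one for each $v\in S$. Let $b$ run through the families of germs of their sources, one germ for each point above $S$. Let $\bZ(\iota)$ be the set of systems $(z_b)$, with $z_b\in\bZ(\iota b)$, such that $z_b\#y=z_{b'}$ whenever a bubble $y$ at one of these points changes $b$ into $b'$. This includes compatibility with isomorphisms of germs, as these are bubbles without branch points in $\mathbb G_m$.

By Lemmas \ref{3.3} and \ref{3.5} and Corollary \ref{3.6}, the projection $\bZ(\iota)\to\bZ(\iota b)$ is bijective for every $b$. The automorphism $\sigma$ acts on $\bZ(\iota)$, even if it fixes no $b$. We call $\iota$ \emph{attainable} if this action has a fixed point for some configuration.
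\end{defn}

\begin{lemma}\label{5.5} An attainable family stays attainable when one of its charts is replaced by a linked chart.
\end{lemma}

\begin{proof} A morphism of charts induces a $\sigma$-equivariant restriction map between the sets $\bZ(\iota)$. It is bijective, because the projections are. It remains to treat a homotopy $\iota_u$ at $v$. We may assume that $p>1$, since in characteristic zero homotopic charts are isomorphic.

The isomorphisms between $\iota_u$ and $\iota_1$ form a finite \'etale scheme over $\A^1_{F_v}$, with a distinguished point over $u=1$. By Newton's lemma there is a power $N$ of $p$ with the following property. If $u\equiv1$ modulo $t^N$ in a henselian discrete valuation ring dominating that of $v$, then this point extends canonically to an isomorphism $\iota_u\cong\iota_1$.

Let $R$ be the henselisation of $\Omega[\epsilon]$ at $\epsilon=0$, and let $\Omega_1$ be an algebraic closure of its fraction field. Extend $\sigma$ to $R$ by $\sigma\epsilon=\epsilon$, and then to $\Omega_1$. Near each point $x$ above $v$ substitute
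$$u=\frac{\epsilon^N}{(\epsilon-t)^N}=1+\frac{t^N}{(\epsilon-t)^N}.$$
For each $b$ we obtain a model $\iota_ub$ over $R$ along the divisor $t(t-\epsilon)=0$. On the special fibre it is $\iota_0b$. On the generic fibre it is canonically isomorphic to $\iota_1b$ at $x$. At the point $t=\epsilon$ the isomorphism class of its germ is independent of $b$, because all unramified solutions of $\cT$ are locally isomorphic there. We add these points and germs to $S'$, and obtain a configuration over $\Omega_1$.

Apply Proposition \ref{2.3} to this model, with $m$ moving tame points. The base is the open subset of $\Conf_m\times\Spec R$ where the moving points avoid $t=\epsilon$; it contains the special fibre. The resulting space is smooth over $R$, and its special fibre is the space $\cH_m$ for $\iota_0b$. A connected component which meets the special fibre is irreducible and has an $R$-point, so its geometric generic fibre is connected. This fibre maps to the space $\cH_m$ for $\iota_1b$ and the new configuration. We get maps
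$$\omega:\cZ(\iota_0b)\longrightarrow\cZ(\iota_1b)$$
which commute with $\sigma$. It is enough to show that they commute with gluing, for then they induce an equivariant map $\bZ(\iota_0)\to\bZ(\iota_1)$.

Let $s$ be an admissible solution and let $y$ be a bubble at a point $x$ above $v$. Use the model $\iota_u(y^\lambda)$ over an \'etale neighbourhood of the origin in $\A^1_R$. The connected component of $\cH$ through $s$ is smooth over $R$ and has a connected geometric generic fibre, as before. Away from $\lambda=0$ and from collisions of branch points, this fibre is a family of admissible solutions. We compute its class in two ways.

First, a general point of the special fibre near $s$ has class $s\#y$. Along the section through this point on which $\lambda$ is constant, the model near $x$ is $\iota_u$ applied to the inner germ of $y$, and the new branch points stay tame. So the class is $\omega(s\#y)$. Second, the generic point of the section $\lambda=0$ has class $\omega[s]$. Near this point of the generic fibre the model is $\iota_1(y^\lambda)$ at $x$, and it is \'etale locally constant in $\lambda$ at $t=\epsilon$. So the class is $\omega[s]\#y$.

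For teeth, and for bubbles at other points, the same argument applies with the two models placed at different points.
\end{proof}

We will show that any two charts are linked. This rests on a lemma about finite groups.

\begin{lemma}\label{5.6} Let $f:G\to D$ be a surjection of finite groups with kernel $K$. Assume that $D$ is solvable, and let $W$ be a normal $p$-subgroup of $D$. Call a subgroup $Q\leq G$ a \emph{supplement} if $f(Q)=D$, and a \emph{good} supplement if moreover $Q\cap f^{-1}(W)$ has a normal Sylow $p$-subgroup. Then every supplement contains a good one. Any two good supplements are joined by a chain of good supplements in which neighbours are nested or conjugate.
\end{lemma}

\begin{proof} We may assume that $p>1$. A supplement contained in a good one is good. We use the following observation.

$(*)$ Let $R$ be a minimal supplement, $\ell$ a prime, and $N$ a normal subgroup of $D$ with a normal Sylow $\ell$-subgroup. Then a Sylow $\ell$-subgroup $L$ of $R\cap f^{-1}(N)$ is normal in $R$.

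Indeed $L(R\cap K)$ is normal in $R$, so $N_R(L)$ is a supplement by the Frattini argument. In particular minimal supplements are good. It remains to join two minimal supplements, which we do by induction on $|G|$. By the induction hypothesis, good supplements which lie in a common proper supplement are joined.

The case $D=1$ is trivial. Otherwise let $D_0$ be a minimal normal subgroup of $D$, chosen inside $W$ if $W\neq1$. It is an $\ell$-group for some prime $\ell$. Put $G_0=f^{-1}(D_0)$. Let $\mathcal L$ be the set of $\ell$-subgroups $L\leq G_0$ such that $f(L)=D_0$ and $N_G(L)$ is a supplement. By $(*)$ every minimal supplement normalises a member of $\mathcal L$. If $L\in\mathcal L$ is not a Sylow subgroup of $G_0$, then a Sylow $\ell$-subgroup $L'$ of $N_{G_0}(L)$ contains $L$ properly. The group $N_G(L)\cap N_G(L')$ contains $L$, and it maps onto $D/D_0$ by the Frattini argument. So it is a supplement, and $L'\in\mathcal L$. Repeating this step we reach a Sylow subgroup of $G_0$, and these are all conjugate. This completes the proof, unless some $L\in\mathcal L$ is normal in $G$.

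In that case consider $G/L\to D/D_0$, with the normal $p$-subgroup $WD_0/D_0$. The images of our two minimal supplements are good, by $(*)$ applied to $p$ and $N=WD_0$. By induction they are joined by a chain. If $G/L$ is not itself good, then the preimages of the members of this chain are proper supplements, and we are done. If $G/L$ is good and $\ell=p$, then $G$ is good, and we are done again.

Finally suppose that $G/L$ is good and $\ell\neq p$, so that $W=1$. Let $P$ be a Sylow $p$-subgroup of $K$, and put $H=N_G(P)$ and $L_0=L\cap K$. Then $PL$ is normal in $G$, hence so is $PL_0=PL\cap K$. Therefore $G=HL_0$, and $H$ is a good supplement. Let $R$ be a minimal supplement. If $RL_0\neq G$, then $R$ and the supplement $RL_0\cap H$ lie in a common proper supplement, so $R$ is joined to $H$. If $RL_0=G$, then $R$ contains a Sylow $p$-subgroup of $K$. This subgroup is normal in $R$, so $R$ lies in a conjugate of $H$. Thus every minimal supplement is joined to $H$.
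\end{proof}

\begin{prop}\label{5.7} Every gerbe over $F_v$ has a chart, and any two of its charts are linked.
\end{prop}

\begin{proof} Let $\Pi_v\to\Gamma_v$ be the corresponding extension. Define good open supplements as in Lemma \ref{5.6}, using $W_v$. The image of a chart is good, because in its source the preimage of $W_v$ is the product of $W_v$ and a $p'$-group. The group $\Gamma_v$ is prosolvable, so we may apply Lemma \ref{5.6} to a sufficiently large finite quotient of $\Pi_v$. Conjugate supplements are conjugate under $K$. So it is enough to prove the claim for the gerbe $\mathcal Q$ of a good supplement $Q$.

Let $P$ be the normal Sylow $p$-subgroup of the preimage of $W_v$ in $Q$. Then $Q/P$ defines a tame gerbe $\cT_Q$. The morphism $\pi:\mathcal Q\to\cT_Q$ is given by a surjection whose kernel is the $p$-group $P\cap K$.

On an affine noetherian scheme of characteristic $p$ every $p$-torsion \'etale sheaf has vanishing $H^2$ (\cite{SGA4}, X.5.1). The same then holds on $\cT$ and on $\cT\times\A^1$ for every tame gerbe $\cT$, since its kernel is a $p'$-group. Filter $P\cap K$ by characteristic subgroups with elementary abelian quotients $M$. The obstructions to lifting a morphism $\cT\to\cT_Q$ through $\pi$ lie in the groups $H^2(\cT,M)$. The obstructions to joining two lifts by a homotopy lie in the groups $H^2(\cT\times\A^1,j_!M)$, where $j$ is the inclusion of the locus $u\neq0,1$. All of these vanish.

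So $\pi$ has a section $\varsigma$, which is a chart. Any other chart $\iota$ is homotopic to $\varsigma\pi\iota$, and $\pi\iota$ is a morphism from the latter chart to $\varsigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5.2}] Let $\Pi_0\leq\Pi$ be minimal among the closed subgroups which map onto $\pi_1(U)$. By the Frattini argument all Sylow subgroups of $\Pi_0\cap K$ are normal. So $\Pi_0\cap K=P\times K'$, where $P$ is a $p$-group and $K'$ is a nilpotent $p'$-group. As $U$ is affine, the vanishing theorem just quoted shows that $\Pi_0/K'\to\pi_1(U)$ splits. Hence $P=1$ by minimality.

Let $\cG_0\to\cG$ be the gerbe of $\Pi_0$, and choose a chart of $\cG_0$ at each $v\in S$. By Proposition \ref{4.1} the corresponding set $\bZ(\iota)$ for $\cG_0$, with $\Omega=\overline k$ and $S'=\emptyset$, has one element. So the induced family of charts of $\cG$ is attainable. Each $a_v$ is a chart whose source has trivial kernel. By Proposition \ref{5.7} and Lemma \ref{5.5} the family $(a_v)$ is attainable, and this is the assertion.
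\end{proof}

\section{Marked classes and invariant components}

\begin{notn}\label{6.1} Let $\beta\in H^2(\Pi,\mu_n)$ be a marked class with a chosen equivariant section, and let $\widetilde\cG\to\cG$ be the morphism given by $\widetilde\Pi$. Let $c$ be a germ of $\cG$ at $x\in C(\Omega)$, and let $I_x$ be the inertia group at $x$. Since $I_x$ has cohomological dimension one, $c$ lifts to $\widetilde\cG$. The isomorphism classes of lifts form a torsor $L(c)$ under $\Hom(I_x,\mu_n)=\Z/n$. If $c$ comes from a local solution $h_v$ over $F_v$, then
\begin{equation}\label{6.1.1}
\sigma^{\deg v}\textrm{ acts on }L(c)\textrm{ as translation by }\pm\inv_v(h_v^*\beta),
\end{equation}
with a sign which does not depend on $v$. This is the description of the residue map by the Hochschild--Serre spectral sequence.
\end{notn}

\begin{lemma}\label{6.2} If $x\in U(\Omega)$, then $L(c)$ has a distinguished element, compatibly with isomorphisms and with $\sigma$. Consequently $\inv_v(h_v^*\beta)=0$ for every $v\notin S$ and every local solution $h_v$.
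\end{lemma}

\begin{proof} Trivialise $\widetilde\cG$ near $x$. Then $c$ becomes a homomorphism $I_x\to K$, and $L(c)$ becomes its set of lifts to $\widetilde K$. Choose a section $\Zt\to I_x$ of the tame quotient. Restriction to it identifies $L(c)$ with the set of lifts of an element of $K(-1)$, and the marking selects one of them. All sections are conjugate, by the Schur--Zassenhaus theorem. So the equivariance of the marking shows that the result is independent of the choices and compatible with $\sigma$. The last claim follows from (\ref{6.1.1}).
\end{proof}

\begin{defn}\label{6.3} Let $s$ be a solution over $\Omega(C)$, framed by $a$. For each $x$ above $S$ fix $l_x\in L(a_x)$, independently of $s$. For $x\in U(\Omega)$ let $l_x$ be the distinguished lift of the germ of $s$. Since $\Omega(C)$ has cohomological dimension one, $s$ has a lift $\widetilde s$ to $\widetilde\cG$. Put
$$\deg(s)=\sum_{x\in C(\Omega)}(\widetilde s_x-l_x)\in\Z/n.$$
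Almost all terms are zero. The sum does not depend on $\widetilde s$, because two lifts differ by the Kummer class of a function, and principal divisors have degree zero.

A \emph{marked extension} of a finite group $H$ is a central extension $\widetilde H$ by $\mu_n$, with a section of $\widetilde H(-1)\to H(-1)$ which commutes with conjugation and sends $1$ to $1$. The same formula defines the degree of a tooth with group contained in $H$, with respect to $\widetilde H$.
\end{defn}

\begin{lemma}\label{6.4} The degree is constant on classes, and $\deg(s\#\tau)=\deg(s)+\deg(\tau)$ for every tooth $\tau$. Moreover
$$\deg(\sigma s)-\deg(s)=\pm\sum_{v\in S}\inv_v(a_v^*\beta).$$
\end{lemma}

\begin{proof} A lift $\widetilde s$ is admissible, if we prescribe its own germs at $S$ and $S'$. The local terms of the degree are constant on $[\widetilde s]$. So the degree is locally constant by Lemma \ref{2.5}.

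For the second claim lift $\tau$ to a tooth $\widetilde\tau$, by lifting its tuple and appending an element of $\mu_n$. Attach it to a lift $\widetilde s$ which is unramified at the attaching point. The local terms for $\widetilde s\#\widetilde\tau$ are those for $\widetilde s$ together with those for $\widetilde\tau$.

Finally, if we compute the degree of $\sigma s$ with the elements $\sigma l_x$ in place of the $l_x$, then we get $\deg(s)$. By Lemma \ref{6.2} the difference in question is therefore the sum of $\sigma l_{\sigma^{-1}x}-l_x$ over the points $x$ above $S$. The part of this sum over the points above $v$ telescopes to $\sigma^{\deg v}l_x-l_x$. Now use (\ref{6.1.1}).
\end{proof}

\begin{notn}\label{6.5} For a $p'$-group $R$ let $\widehat R$ be the group with generators $[g]$, for $g\in R$, and relations $[1]=1$ and $[g][h]=[ghg^{-1}][g]$. Let $A(R)$ be the kernel of $\widehat R\to R$. It is central and finitely generated.

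The monoid with the same presentation is the monoid of braid orbits of tuples. The tuples with product $1$ form a central submonoid, and inverting it inverts every generator. So by Lemma \ref{3.5}$(i)$ the group $A(R)$ is the group completion of the monoid of classes of teeth with group $R$. The transfer $\widehat R\to A(R)$ is the map $w\mapsto w^{|R|}$. Hence
\begin{equation}\label{6.5.1}
|R|\cdot A(R)\textrm{ lies in the subgroup generated by the elements }[g]^{|R|}.
\end{equation}
A marked extension $\widetilde R$ receives a homomorphism from $\widehat R$, which sends $[g]$ to the marked lift of $g$. So marked extensions of $R$ are precisely the push-outs of $\widehat R$ along homomorphisms $A(R)\to\mu_n$. Identify $\mu_n$ with $\Z/n$ by the chosen generator of $\Zt$. Lifting a tuple by the marking shows that the degree of a tooth is the negative of its image under this homomorphism.
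\end{notn}

\begin{lemma}\label{6.6} For each $p'$-subgroup $R\leq K$ let $\chi_R:A(R)\to\Z/n$ be a homomorphism. Assume that these are compatible with inclusions and with conjugation by $K$. Then there is a marked extension of $K$ whose degree on $A(R)$ is $\chi_R$ for every $R$. It is unique up to a unique isomorphism.
\end{lemma}

\begin{proof} We use a form of the Cartan--Eilenberg method of stable elements. Let $X$ be the disjoint union of the $K$-sets $K/R$. For a finite $K$-set $Y$ put $H^i(Y)=H^i(K,\mathrm{Map}(Y,\mu_n))$. This is the product of the groups $H^i(K_y,\mu_n)$ over representatives $y$ of the orbits, where $K_y$ is the stabiliser. The sequence
$$0\to H^i(K,\mu_n)\to H^i(X)\to H^i(X^2)\to H^i(X^3)$$
is exact. Indeed, for each prime $\ell$ dividing $n$ the set $X$ has an orbit of size prime to $\ell$. Averaging over this orbit is an equivariant contracting homotopy of the $\ell$-part of the augmented complex $\mathrm{Map}(X^\bullet,\mu_n)$.

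For $x\in X$ let $\widetilde K_x$ be the marked extension of $K_x$ with the given degree. These extensions have no non-trivial automorphisms. So $\widetilde K_x$ and $\widetilde K_y$ are canonically identified over $K_x\cap K_y$, and conjugation by $g\in K$ lifts canonically to an isomorphism $\widetilde K_x\to\widetilde K_{gx}$, which is inner for $g\in K_x$. By exactness for $i=2$ there is a central extension $\widetilde K$ of $K$ with isomorphisms $\theta_x:\widetilde K_x\to\widetilde K|_{K_x}$. We choose them on representatives of the orbits and extend equivariantly. The ratios $\theta_x/\theta_y$ form a cocycle in $H^1(X^2)$. By exactness for $i=1$ we can modify the $\theta_x$ so that they agree on all intersections. Every element of $K(-1)$ has its image in some $K_x$, so the markings glue to a marking of $\widetilde K$.

If two marked extensions have the same degrees, then the underlying extensions are isomorphic, by injectivity for $i=2$. An isomorphism differs from the marked isomorphisms over the groups $K_x$ by a cocycle in $H^1(X)$. This cocycle comes from a unique element of $\Hom(K,\mu_n)$, by which we correct the isomorphism.
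\end{proof}

\begin{prop}\label{6.7} Assume that the $a_v$ satisfy condition $(i)$ of Theorem \ref{1.4}. Fix a configuration in which every admissible solution is full. If there is a $z\in\cZ(a)$ with $\sigma z\approx z$, then $\sigma$ has a fixed point in $\cZ(a)$.
\end{prop}

\begin{proof} We first let the teeth act on $\cZ(a)$. Let $\overline G_1\leq G_1$ be the image of the geometric part of $\Pi$. A solution $s$ is a $\overline G_1$-cover $Y$ of $C_\Omega$, which is connected because $s$ is full. An unramified point of $Y$ and a local parameter give attaching data for all teeth with group contained in $K$. As $s$ runs through a class, the pairs consisting of $s$ and such a point form a connected space. Any two local parameters at a point lie in a connected family of linear combinations. So by Lemma \ref{3.3} each tooth $\tau$ defines an operator $z\mapsto z+\tau$ on $\cZ(a)$. These operators commute, they are unchanged when $\tau$ is conjugated by $\overline G_1$, and concatenation corresponds to composition.

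Let $\mathbb M$ be the monoid of operators which they generate, and let $\mathbb T$ be its group completion. The latter is a quotient of the sum of the groups $A(R)$, so it is finitely generated. By transport of structure $\sigma(z+\tau)=\sigma z+\sigma\tau$. Here $\sigma\tau$ is obtained by applying $\sigma$ to the cover $\tau$ and conjugating $K$ by a lift of $\sigma$ to $\Pi$. This action on $\mathbb M$ has finite orbits, since there are only finitely many classes of teeth with a given number of branch points. By assumption there are $\tau_1,\tau_2\in\mathbb M$ with
\begin{equation}\label{6.7.1}
\sigma z+\tau_1=z+\tau_2.
\end{equation}
We claim that $\tau_2-\tau_1$ is zero in $\mathbb T_\sigma=\mathbb T/(1-\sigma)\mathbb T$.

The group $\mathbb T_\sigma$ has no $p$-torsion. To see this assume that $p>1$, and let $e$ be the prime-to-$p$ part of $|K|$. By (\ref{6.5.1}) the module $\mathbb T\otimes\Z_{(p)}$ is generated by the teeth $[g]^e$, one for each non-trivial $\overline G_1$-orbit in $K(-1)$. They are permuted by $\sigma$. They are linearly independent, as we see by counting the branch points of each type. So $\mathbb T\otimes\Z_{(p)}$ is a permutation module, and its coinvariants are torsion-free.

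It is therefore enough to show that $\chi(\tau_1)=\chi(\tau_2)$ for every homomorphism $\chi:\mathbb T_\sigma\to\Z/n$ with $n$ prime to $p$. Let $\widetilde K$ be the marked extension with degree $\chi$, given by Lemma \ref{6.6}. An element of $\Pi$ acts on $K$, on $\mu_n$ and on $\Zt$. It transports $\widetilde K$ to a marked extension whose degree is the transport of $\chi$, which is $\chi$ again. By the uniqueness in Lemma \ref{6.6} the group $\Pi$ acts on $\widetilde K$. This action preserves the marking, and $K$ acts by inner automorphisms.

Choose a continuous set-theoretic section of $\Pi\to\pi_1(U)$, and lift its factor set from $K$ to $\widetilde K$. The failure of the cocycle identity is a $3$-cocycle of $\pi_1(U)$ with values in $\mu_n$. It is a coboundary, because $\pi_1(U)$ is an extension of two groups of cohomological dimension at most one. After correcting the lift we obtain an extension $\widetilde\Pi$ of $\Pi$ by $\mu_n$, which contains $\widetilde K$ and induces the given action on it. So its class $\beta$ is marked. By condition $(i)$ and Lemma \ref{6.4} we have $\deg(\sigma z)=\deg(z)$. Taking degrees in (\ref{6.7.1}) gives $\chi(\tau_1)=\chi(\tau_2)$, and the claim follows.

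Write $\tau_2-\tau_1=\rho-\sigma\rho$. After adding the sum of a $\sigma$-orbit we may assume that $\rho\in\mathbb M$. Then $\tau_2+\sigma\rho+\eta=\tau_1+\rho+\eta$ in $\mathbb M$ for some $\eta$, and so
$$\sigma(z+\rho)+\tau_1+\eta=z+\rho+\tau_1+\eta.$$
Let $\nu$ be the sum of the $\sigma$-orbit of $\tau_1+\eta$. Then $z+\rho+\nu$ is fixed by $\sigma$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{1.4}] Assume $(ii)$. Extend $\sigma$ to an automorphism over $k'$ of an algebraic closure $\Omega$ of $k'$. The given solution, with its frames, is fixed by $\sigma$. So $(i)$ follows from the last formula of Lemma \ref{6.4}.

Now assume $(i)$. We begin by adding local conditions which force fullness. Let $\widetilde U$ be the geometric component of the torsor $\psi$ which contains the base point. Let $k_1$ be a finite extension of $k$ over which $\widetilde U$ is defined, and which contains the roots of unity of order dividing $|K|$. For each $g\in K$ choose a point of $\widetilde U(k_1)$ whose image $v_g\in U$ has residue field $k_1$, in such a way that the $v_g$ are distinct. For finite $k$ this is possible after enlarging $k_1$. For PAC $k$ it is possible because the $k$-points of the Weil restriction of $\widetilde U$ are dense.

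The chosen point trivialises $\psi$ over $F_{v_g}$. By Kummer and Artin--Schreier--Witt theory there is a local solution $a_{v_g}$ with values in $K$ which maps the inertia group onto $\langle g\rangle$. Let $H\leq\overline G_1$ be the monodromy group of a geometric solution with these germs. Then $HK=\overline G_1$, and $H\cap K$ meets every $\overline G_1$-conjugacy class in $K$. As $H$ normalises $H\cap K$, the latter meets every conjugacy class of $K$. A finite group is not the union of the conjugates of a proper subgroup, so $H\supseteq K$.

Apply Theorem \ref{5.2} to the union of $S$ and the $v_g$. Then forget the frames above the $v_g$, and put these points into $S'$ with their germs. We get a configuration for the original set $S$ to which Proposition \ref{6.7} applies. So a connected component of some $\cH_m$ is fixed by $\sigma$.

The field $k_0=\Omega^\sigma$ is perfect and regular over $k$, and $\sigma$ topologically generates its absolute Galois group. The stack in the proof of Proposition \ref{2.3} is defined over $k_0$, hence so is $\cH_m$. The fixed component descends to a smooth, geometrically connected algebraic space over $k_0$. Its function field $k'$ is regular over $k$. Its generic point is a full solution over $k'F$, and the frames show that this solution is conjugate to $a_v$ at each $v\in S$. This proves $(ii)$.

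The solution and its frames involve only finitely many elements of $k'$. So they spread out over a geometrically integral $k$-variety $B$. After shrinking $B$, every point of $B$ in an extension $k''$ of $k$ gives a full solution over $k''F$, which is conjugate to $a_v$ at all places above each $v\in S$. If $k$ is PAC, then $B(k)$ is non-empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}] Enlarge $S$ so that it is non-empty and contains the places where $\psi$ ramifies. A marked class $\beta$ has an image in $H^2(G_1\times_{G_2}\Gamma,\overline F^*)$, so $\sum_v\inv_v(h_v^*\beta)=0$. By Lemma \ref{6.2} the terms with $v\notin S$ vanish. Hence $(h_v)_{v\in S}$ satisfies condition $(i)$ of Theorem \ref{1.4}. By the Lang--Weil estimate, the variety $B$ in the proof above has a point over $\mathbb F_{q^d}$ for all large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}] We only need to produce a full solution from an element of $\Sol^{\Br}_{\A}(\E)$. Suppose that for some $N$ there is no suitable $q_0(N)$. Then there is a sequence of problems $\E_i$, with the same $\phi$, over fields $F_i$ with $q_i\to\infty$ constants, such that $\E_i$ has no full solution but has an element $h^i\in\Sol^{\Br}_{\A}(\E_i)$.

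Let $L_i$ be the field cut out by $\psi_i$. By the Riemann--Hurwitz formula, the genus of $F_i$ and the degree of the discriminant of $L_i|F_i$ are bounded. Let $S_i$ consist of the ramified places and one place of degree one, which exists for large $i$. As in the previous proof, $(h^i_v)_{v\in S_i}$ satisfies condition $(i)$ of Theorem \ref{1.4}.

The wild ramification of $h^i_v$ need not be bounded, so we pass to a quotient. Let $Q$ be the image of $h^i_v$, and let $P$ be the intersection of $K$ with the image of wild inertia. The induced homomorphism $\overline h{}^i_v$ to $Q/P$ cuts out a tame extension of a completion of $L_i$, of bounded degree. So its discriminant is bounded. Any lift of $\overline h{}^i_v$ to $Q$ is a local solution, and it gives the same invariants as $h^i_v$ on all marked classes. Indeed, such lifts are sections of $\Gamma_v\times_{Q/P}Q\to\Gamma_v$. The kernel $P$ of this map has order prime to $n$, so the map induces an isomorphism on cohomology with coefficients in $\mu_n$.

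Let $k$ be a non-principal ultraproduct of the fields $\mathbb F_{q_i}$. By Ax's theorem it is perfect and PAC, and its absolute Galois group is topologically generated by the limit $\sigma$ of the Frobenius automorphisms (see \cite{FJ}). The curves, the sets $S_i$ and the covers $\psi_i$ are defined by a bounded number of polynomials of bounded degree. By Krasner's lemma the same is true of the $\overline h{}^i_v$. So they define a curve over $k$, a set $S$, an embedding problem $\E$, and local homomorphisms $\overline a_v$ to the groups $Q/P$. If $k$ has characteristic zero, then $P=1$. Otherwise $P$ is a $p$-group, and $\Gamma_v$ has $p$-cohomological dimension at most one. In both cases $\overline a_v$ lifts to a local solution $a_v$ with values in $Q$. As it is defined by finitely many equations, $a_v$ comes from lifts $a^i_v$ of $\overline h{}^i_v$ for almost all $i$.

A marked class for $\E$ is given by a finite \'etale Galois cover of $U$ and finitely many group-theoretic data. So it comes from marked classes for almost all $\E_i$. By (\ref{6.1.1}) its invariant at $a_v$ is computed in a finite extension of $F_v$, and therefore equals the invariant at $a^i_v$ for almost all $i$. Hence $(a_v)$ satisfies condition $(i)$ of Theorem \ref{1.4}, and $\E$ has a full solution. This solution is again defined by finitely many equations, and geometric connectedness of a cover is a constructible condition. So almost all $\E_i$ have full solutions, which is a contradiction.
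\end{proof}

\end{document}
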